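\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Wh}{Wh}

\title{Full irreducibility in generalized Baumslag-Solitar groups,\\ without laminations or Nielsen paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Papin proved that, from a train track representative of an automorphism of a generalized Baumslag-Solitar group, one can decide whether the automorphism is pseudo-atoroidal and, if so, whether it is fully irreducible. We give short self-contained proofs of both results. The first proof, for full irreducibility, uses only images of edges and an abelianization argument. The second bounds the length of a shortest pseudo-periodic element by the pigeonhole principle.
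\end{abstract}

\section*{Introduction}

The group
\[
\BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle
\]
of Baumslag and Solitar \cite{BS} acts on a tree with infinite cyclic vertex and edge stabilizers. A finitely generated group with such an action is a \emph{generalized Baumslag-Solitar} (GBS) group. Throughout, $G$ is a GBS group which is \emph{non-elementary}, meaning different from $\Z$, $\Z^2$ and the Klein bottle group. This includes every non-solvable GBS group. The minimal actions of $G$ of this kind form the \emph{cyclic deformation space} $\D$, on which $\Out(G)$ acts much as $\Out(F_N)$ acts on outer space.

In this analogy free factors correspond to the \emph{special factors} of \cite{PapinWhitehead}. These are the proper non-cyclic subgroups carried by a connected subgraph of $S/G$ for some $S\in\D$. An outer automorphism $\Phi=[\phi]$ is \emph{fully irreducible} if none of its positive powers fixes the conjugacy class of a special factor. A loxodromic element $g$ is \emph{simple} if it lies in a special factor, and \emph{pseudo-periodic} for $\Phi$ if the translation lengths $\|\phi^n(g)\|$, $n\geq0$, are bounded. When there is no pseudo-periodic element, $\Phi$ is \emph{pseudo-atoroidal}.

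For free groups, Kapovich \cite{Kapovich} decided full irreducibility using the train tracks of Bestvina and Handel \cite{BH} and a criterion inspired by Pfaff \cite{Pfaff}. Papin \cite{Papin} carried this over to GBS groups, with the train track as part of the input. We give simpler proofs of her two main results \cite[Theorems 1 and 2]{Papin}.

\begin{theointro}\label{theo:main}
Given $G$ and a train track representative of some $\Phi\in\Out(G)$ which is pseudo-atoroidal, or more generally has no simple pseudo-periodic element, one can decide algorithmically whether $\Phi$ is fully irreducible.
\end{theointro}

\begin{theointro}\label{theo:atoroidal}
Given $G$ and a train track representative of any $\Phi\in\Out(G)$, one can decide algorithmically whether $\Phi$ is pseudo-atoroidal.
\end{theointro}

\paragraph{Periodic special factors and Whitehead graphs.}
Theorem \ref{theo:main} rests on the following form of the criterion \cite[Theorem 8]{Papin}. As in that paper, we prove both statements for restricted deformation spaces as well.

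\begin{theointro}\label{theo:criterion-intro}
Let $f$ be an expanding train track representative of $\Phi$, and assume that no simple element is pseudo-periodic. Then $\Phi$ is fully irreducible exactly when the transition matrix of $f$ is primitive and the Whitehead graphs of $f$ are connected.
\end{theointro}

The original proof goes through the stable lamination, its minimality and quasi-periodicity, and the uniqueness of a minimal special factor carrying it. It also imports the descending chain condition for special factors, which is proved in \cite{PapinWhitehead} by means of a complexity function. We need none of this.

If a Whitehead graph is disconnected, we blow it up as in \cite[Proposition 4.5]{BH} and \cite[Proposition 4.1]{Kapovich}. This directly gives a special factor which is mapped \emph{into} itself. A computation in an abelianization shows that it is mapped \emph{onto} itself (Lemma \ref{lem:onto}). That fact also follows from Papin's chain condition; what we contribute is the direct proof.

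For the converse we keep two earlier ideas. One is Kapovich's observation that a periodic factor contains long pieces of images of edges. The other is Papin's propagation along turns, based on the bounded overlap between conjugates of a factor. We apply them to a single path $f^n(e)$ and obtain a labelling of the edges by vertices of a splitting of $G$, which is then forced to be constant. This replaces the lamination, and also the transverse covering used in \cite{Papin} for restricted spaces.

\paragraph{Short pseudo-periodic elements.}
In \cite[Sections 3 and 4]{Papin}, Theorem \ref{theo:atoroidal} is obtained by computing the periodic indivisible Nielsen paths, and then the stabilizers of their classes. We show instead that if a pseudo-periodic element exists, then there is one whose iterates are all shorter than a computable constant. The tools are classical: bounded cancellation \cite{Cooper}, and the study of legal segments and illegal turns as in \cite{BFH,Brinkmann}. The final search uses Papin's observation that two fundamental domains of an axis determine all translation lengths \cite[Section 3]{Papin}. We do not recover her description of the pseudo-periodic subgroups, which the two algorithms do not need.

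\bigskip

Section \ref{sec:definitions} contains the definitions, the lemma on invariant factors and the reduction to expanding maps. The criterion is proved in Section \ref{sec:whitehead} and the length bound in Section \ref{sec:short}. Section \ref{sec:algorithms} states the algorithms. The proof of Theorem \ref{theo:main} does not use Section \ref{sec:short}.

\section{GBS trees, special factors and train tracks}\label{sec:definitions}

Trees are simplicial with edges of length $1$, and actions have no inversions. The set $\D$ consists of the minimal $G$-trees with infinite cyclic vertex and edge stabilizers. Such a tree is locally finite, has finite quotient and has no vertex of valence one. Any two of its vertex stabilizers are commensurable.

We quote one result about GBS groups: all trees in $\D$ have the same elliptic subgroups \cite{Forester,Levitt}. In particular, automorphisms of $G$ preserve the sets of elliptic and of loxodromic elements. We also use two standard facts about trees \cite{Serre,CM}. An element sending an edge of an oriented geodesic to another edge of that geodesic, preserving orientation, is loxodromic. For every element $g$ and every point $x$,
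\begin{equation}\label{eq:length}
\|g\|=\max\bigl(0,\ d(x,g^2x)-d(x,gx)\bigr).
\end{equation}

Fix $\phi\in\Aut(G)$, with outer class $\Phi$. Let $\A$ be a family of elliptic subgroups closed under conjugation and under taking subgroups. The \emph{restricted deformation space} $\D^\A$ consists of the trees of $\D$ whose edge stabilizers are in $\A$ \cite{GL}. We assume $\phi(\A)=\A$, so that $\Phi$ acts on $\D^\A$. To recover $\D$, take for $\A$ the family of all elliptic subgroups.

A \emph{subforest} of $S\in\D$ is a $G$-invariant subgraph $Y$ containing every vertex. It is \emph{proper} if $Y\neq S$; by minimality, no component of $Y$ is then $G$-invariant. Collapsing each component to a vertex gives a $G$-tree $S/Y$. The stabilizer $G_B$ of a component $B$ contains every element sending some point of $B$ into $B$. So $B/G_B$ embeds in $S/G$, and $G_B$ is finitely generated.

Let $N$ be the number of orbits of unoriented edges of $S$. A geodesic with more than $2N$ edges has two oriented edges in the same orbit. Hence there are two kinds of components:
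\begin{itemize}
\item $B$ has diameter at most $2N$, so it is finite and $G_B$ is the stabilizer of one of its vertices;
\item $B$ is unbounded, and $G_B$ contains a loxodromic element, whose axis lies in $B$.
\end{itemize}

\begin{defi}
A \emph{special factor} is the stabilizer of an unbounded component of a proper subforest of a tree in $\D^\A$. From now on, simple elements and full irreducibility refer to these factors.
\end{defi}

\subsection{Computing with trees and maps}

A \emph{map} between trees sends vertices to vertices, and sends each edge linearly onto a geodesic, possibly reduced to a vertex. A map $q$ is \emph{$\psi$-equivariant}, for $\psi\in\Aut(G)$, if $q(gx)=\psi(g)q(x)$ for all $g$ and $x$. Such a map is Lipschitz.

For algorithms, a tree is given by a marked graph of groups, an automorphism by its values on generators, and a map by its values on orbit representatives. We assume that we can test whether a subgroup of a vertex stabilizer lies in $\A$. This is trivial for $\D$, and it holds when $\A$ is given by finite sets of indices as in \cite[Section 5]{Papin}.

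Normal forms in graphs of groups \cite[I.5]{Serre} solve the word problem, so the inverse of an automorphism can be found by search. They also let us list balls in the tree, compute the action, write down a generator of $G_v$, and find an element sending a vertex to another one in its orbit. To test whether two tuples of vertices are in the same orbit, match their first entries and then apply powers of a generator of the stabilizer of that vertex. By local finiteness only finitely many tuples arise. The stabilizer in $G_v$ of a set of edges at $v$ is computed in the same way.

\begin{lem}\label{lem:fibres}
Let $S,T\in\D$ and $\psi\in\Aut(G)$. There is a $\psi$-equivariant map $q:S\to T$. For any such map one can compute an integer $D$ bounding the diameters of its fibres.
\end{lem}

\begin{proof}
For one vertex $v$ in each orbit, search for a vertex $q(v)$ fixed by the elliptic group $\psi(G_v)$. Extend equivariantly and linearly. Construct in the same way a $\psi^{-1}$-equivariant map $q':T\to S$. Since $q'q$ commutes with $G$, it moves every point by at most
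\[
\delta=1+\Lip(q')\Lip(q)+\max_v d(v,q'q(v)),
\]
where $v$ runs over the orbit representatives. Take $D=2\delta$.
\end{proof}

Since $\|\psi(g)\|_T\leq\Lip(q)\|g\|_S$, pseudo-periodicity does not depend on the tree, and it is unchanged when $\Phi$ is replaced by a positive power.

\subsection{Invariant special factors}

\begin{lem}\label{lem:onto}
Let $H$ be a special factor and $\psi\in\Aut(G)$. If $\psi(H)\subset H$ then $\psi(H)=H$.
\end{lem}

\begin{proof}
Put $K=\psi(H)$. Twisting the action by $\psi^{-1}$, we get $K=G_B$ for an unbounded component $B$ of a subforest of some $S\in\D$. As $H$ is finitely generated and contains $K$, there is an $H$-invariant subtree $X\supset B$ with $X/H$ finite. Then $B/K$ is a connected subgraph of groups of $X/H$. All vertex and edge groups of $X/H$ are infinite cyclic, since $H$ contains a vertex stabilizer of $S$.

Killing the elliptic elements of $H$ and of $K$ gives the fundamental groups of the graphs $X/H$ and $B/K$. These two free groups are isomorphic via $\psi$, so $X/H$ is obtained from $B/K$ by attaching trees. Adding their edges one at a time, we get subgroups $K=K_0\subset\dots\subset K_r=H$ with
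\[
K_i=\langle K_{i-1},a_i\mid a_i^{m_i}=k_i\rangle,\qquad k_i\in K_{i-1},\quad a_i\text{ elliptic},\quad m_i\geq1.
\]
We must show that every $m_i$ equals $1$.

Let $Z$ be the set of elliptic elements of the centre of $H$. They fix pointwise the axis of any loxodromic element of $K$, and this axis lies in $B$. So $Z$ is a subgroup of $K$. Its elements are elliptic and central in $K$, whence $\psi^{-1}(Z)\subset Z$. Let $Q_i$ be the abelianization of $K_i/Z$. Then
\[
Q_i=(Q_{i-1}\oplus\Z)/\langle(k_i,-m_i)\rangle .
\]
Thus $Q_{i-1}$ embeds in $Q_i$, with cyclic quotient of order $m_i$ generated by $a_i$.

Let $E\subset Q_r$ be generated by the elliptic elements of $H$, and $E_0\subset Q_0$ by those of $K$. Then $E_0\subset E$. On the other hand $\psi^{-1}$ induces a homomorphism $Q_0\to Q_r$ which maps $E_0$ onto $E$.

We claim that $E$ is finite. Let $a\in H$ be elliptic. For each $s$ in a finite generating set of $H$, commensurability gives $sa^ps^{-1}=a^q$ with $p,q\neq0$. If $p\neq q$ for some $s$, then $a^{p-q}$ is trivial in $Q_r$. Otherwise $a^n\in Z$ for some $n\geq1$. So $E$ is a torsion subgroup of a finitely generated abelian group, which proves the claim.

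It follows that $E_0=E$. Hence the image of each $a_i$ lies in $Q_0$, and $m_i=1$.
\end{proof}

\begin{cor}\label{cor:forest}
Let $Y$ be a proper subforest of a tree in $\D^\A$, having an unbounded component. If there is a continuous $\phi^p$-equivariant function $F:Y\to Y$ for some $p\geq1$, then $\Phi$ is not fully irreducible.
\end{cor}

\begin{proof}
If $F$ sends a component $B$ into a component $B'$, then $\phi^p(G_B)\subset G_{B'}$. So $F$ sends unbounded components into unbounded components. There are finitely many orbits of these, so $F^n(B)\subset gB$ for some unbounded $B$, some $n\geq1$ and some $g\in G$. Then $g^{-1}\phi^{pn}(G_B)g\subset G_B$, and equality holds by Lemma \ref{lem:onto}.
\end{proof}

\subsection{Expanding train track maps}

A \emph{train track representative} of $\Phi$ is a $\phi$-equivariant map $f:T\to T$, with $T\in\D^\A$, such that no edge path $f^n(e)$ backtracks. We write $|f^n(e)|$ for the number of edges in this path. The \emph{transition matrix} $A(f)$ counts the edges of each unoriented orbit in the image of each edge. It is \emph{primitive} if some power is positive; all higher powers are then positive too.

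We call $f$ \emph{expanding} if $|f^n(e)|\to\infty$ for every edge $e$. We call an edge \emph{short} if $|f^n(e)|\leq1$ for all $n$.

\begin{lem}\label{lem:expanding}
From any train track representative of $\Phi$ one can compute another one which either is expanding, or is such that the subforest of short edges has an unbounded component. One can tell which case occurs.
\end{lem}

\begin{proof}
Let $N$ be the number of orbits of unoriented edges. To test whether $e$ is short it suffices to check $n\leq N$, since by then the path $f^n(e)$ has become a vertex or an orbit of edges has repeated. So we can compute the subforest $Y$ of short edges. We can also test whether it contains a geodesic of length $2N+1$; if it does, we stop.

If there is no short edge, then no edge is sent to a vertex and $|f^N(e)|\geq2$ for all $e$. So $f$ is expanding, and we stop.

Otherwise the components of $Y$ are finite, and $T/Y$ is a computable tree in $\D^\A$ with fewer orbits of edges. As $f(Y)\subset Y$, the map $f$ induces a map of $T/Y$. This is a train track representative, because collapsing sends geodesics to geodesics. We start again with it.
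\end{proof}

\section{Whitehead graphs and periodic factors}\label{sec:whitehead}

In this section $f:T\to T$ is an expanding train track representative of $\Phi$. A \emph{turn} is a pair of distinct oriented edges with the same origin. It is \emph{taken} if some path $f^n(e)$ crosses it. The set of taken turns is $G$-invariant. Let $Df(e)$ be the first edge of $f(e)$; then $Df$ sends taken turns to taken turns.

\begin{defi}
The \emph{Whitehead graph} $\Wh(v)$ of a vertex $v$ has one vertex for each oriented edge with origin $v$, and one edge for each taken turn at $v$. A \emph{cut} is a component $C$ of a disconnected Whitehead graph whose stabilizer $G_C$ lies in $\A$.
\end{defi}

When $\A$ consists of all elliptic subgroups, having no cut means that every Whitehead graph is connected. So the next statement contains Theorem \ref{theo:criterion-intro}.

\begin{theo}\label{theo:criterion}
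Assume that no simple element is pseudo-periodic. Then $\Phi$ is fully irreducible if and only if $A(f)$ is primitive and there is no cut.
\end{theo}

Every special factor contains a loxodromic element, so the theorem follows from the two propositions below.

\begin{prop}\label{prop:reducible}
If $A(f)$ is not primitive, or if there is a cut, then $\Phi$ is not fully irreducible.
\end{prop}

\begin{proof}
A non-negative matrix which is not primitive has a reducible power \cite[Chapter 1]{Seneta}. So in the first case some $f^p$ preserves a proper subforest containing an edge $e$. This subforest contains the arbitrarily long geodesics $f^{pn}(e)$, and Corollary \ref{cor:forest} applies.

Suppose now that there is a cut. For every cut $C$, at a vertex $v$, detach the edges of $C$ from $v$ and attach them to a new vertex, joined to $v$ by a new edge. The new vertex and the new edge have stabilizer $G_C\in\A$, which has finite index in $G_v$. The resulting $G$-tree has finite quotient and no vertex of valence one, so it is minimal and belongs to $\D^\A$. Let $Y$ be the proper subforest whose edges are the old edges.

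Two edges of $T$ with origin $v$ still have a common origin in $Y$ exactly when they lie in the same component of $\Wh(v)$, or in components whose stabilizers are both outside $\A$. The map $Df$ preserves this condition. Indeed it sends each component $C$ into a component $C'$ with $\phi(G_C)\subset G_{C'}$, so $G_C\notin\A$ implies $G_{C'}\notin\A$.

Each path $f^n(e)$ crosses only taken turns, so it remains a geodesic in $Y$. Thus $Y$ has an unbounded component, and $f$ defines a continuous $\phi$-equivariant function $Y\to Y$ (send an isolated vertex $v$ to $f(v)$). Corollary \ref{cor:forest} applies again.
\end{proof}

\begin{prop}\label{prop:irreducible}
Suppose that $A(f)$ is primitive and that there is no cut. If $H$ is a special factor with periodic conjugacy class, then every loxodromic element of $H$ is pseudo-periodic.
\end{prop}

\begin{proof}
Let $Y$ be a proper subforest of some $S\in\D^\A$ such that $H$ is the stabilizer of a component. Take a $G$-equivariant map $q:S\to T$ and a bound $D$ as in Lemma \ref{lem:fibres}.

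Let $B\neq B'$ be components of $Y$. If $y\in B$ has the same image as a point of $B'$, then $y$ is within $D$ of the point of $B$ closest to $B'$. So $q(B)\cap q(B')$ has diameter at most $2D\Lip(q)$. Fix $k$ such that $|f^k(e)|>2D\Lip(q)$ for every edge $e$. Then each $f^k(e)$ lies in at most one subtree $q(B)$.

By primitivity there is $m$ such that every path $f^m(e)$ contains a translate of every edge and of every taken turn. Put $R=\max_e|f^{k+m}(e)|$.

Suppose that $h\in H$ is loxodromic and not pseudo-periodic. There are integers $n\geq k+m$, with $\phi^n(H)$ conjugate to $H$, for which $\|\phi^n(h)\|$ is arbitrarily large. For such $n$ the axis of $\phi^n(h)$ lies in some $q(B)$. A fundamental domain of this axis is covered by $\|h\|$ paths $f^n(e)$, the images of the edges in a fundamental domain for $h$. So for a suitable $n$, one of these paths meets $q(B)$ in a segment of length at least $2R$. Since $f^n(e)$ is a concatenation of paths $f^{k+m}(e')$, each of length at most $R$, there is an edge $e'$ with
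\[
f^k(f^m(e'))\subset q(B).
\]

By the choice of $m$ and equivariance, for every edge $e$ of $T$ there is now a component $c(e)$ of $Y$ with $f^k(e)\subset q(c(e))$. It is unique by the choice of $k$. For the same reasons, the two edges of a taken turn have the same label $c$. Uniqueness also gives
\[
c(\bar e)=c(e),\qquad c(ge)=\phi^k(g)c(e).
\]

We claim that all edges at a vertex $v$ have the same label. The label is constant on each component $C$ of $\Wh(v)$, so we may assume that $\Wh(v)$ is disconnected. As there is no cut, no $G_C$ is in $\A$. View the labels as vertices of $S/Y$, and let $w$ be a vertex of $S/Y$ fixed by the elliptic group $\phi^k(G_v)$. The group $\phi^k(G_C)$ fixes both $w$ and $c(C)$. It fixes no edge, because it is not in $\A$. So $c(C)=w$ for every $C$, and the claim holds.

Hence $c$ is constant on $T$. Its value is a $G$-invariant component of $Y$, which is impossible since $Y$ is proper.
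\end{proof}

\begin{rema}
The criterion of \cite{Papin} is stated for primitive $f$, with the turns crossed by leaves of the stable lamination. These leaves are the lines whose segments all lie in paths $f^n(e)$. A primitive $f$ is expanding unless $A(f)=(1)$, in which case there is no leaf. In the expanding case, each taken turn occurs arbitrarily far from the ends of such paths, so by local finiteness it is crossed by a leaf. The two definitions of Whitehead graphs therefore agree.
\end{rema}

\section{Short pseudo-periodic elements}\label{sec:short}

In this section $f:T\to T$ is a train track representative of $\Phi$ with $|f(e)|\geq2$ for every edge $e$. A turn $\{e,e'\}$ is \emph{legal} if $Df^n(e)\neq Df^n(e')$ for all $n$. An edge path is legal if it crosses only legal turns. The map $f$ sends a legal path to a legal geodesic which is at least twice as long.

Put $\beta=D\Lip(f)$, where $D$ bounds the diameters of the fibres of $f$. Let $M$ be the number of orbits of triples of vertices $(u,v,w)$ with $d(u,v)\leq2\beta$ and $d(v,w)\leq2\beta$. The integer $\kappa=2\beta M$ is computable.

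\begin{prop}\label{prop:bound}
If $\Phi$ has a pseudo-periodic element, then there is a loxodromic element $h$ with $\|\phi^n(h)\|\leq\kappa$ for all $n\geq0$.
\end{prop}

\begin{proof}
Let $g$ be pseudo-periodic and let $L_n$ be the axis of $\phi^n(g)$. The path $f(L_n)$ runs from one end of $L_{n+1}$ to the other. Suppose that $x\in L_n$ and $f(x)\notin L_{n+1}$. The projection of $f(x)$ to $L_{n+1}$ then has preimages in $L_n$ on both sides of $x$, and these are at most $D$ apart. So $f(L_n)$ stays within $\beta$ of $L_{n+1}$.

We claim that every legal subpath of every $L_n$ has length at most $2\beta$. A legal subpath of $L_n$ of length $\ell>2\beta$ yields one in $L_{n+1}$ of length at least $2\ell-2\beta>\ell$. Repeating this, we reach a legal subpath longer than a fundamental domain, so some axis is entirely legal. From then on the translation length at least doubles at each step. This contradicts pseudo-periodicity and proves the claim.

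Call a vertex of $L_n$ \emph{illegal} if the turn of $L_n$ at that vertex is not legal. Let $r_n\geq1$ be the number of illegal vertices modulo $\phi^n(g)$. Replacing $g$ by an iterate, we may assume that $r:=r_0\leq r_n$ for all $n$. List the illegal vertices of $L_0$ in order as $(x_i)_{i\in\Z}$, with $gx_i=x_{i+r}$. Let $y_i^n$ be the projection of $f^n(x_i)$ to $L_n$, so that $\phi^n(g)y_i^n=y_{i+r}^n$.

If $y_i^n\neq y_{i+1}^n$, the segment between them lies in the legal geodesic $f^n([x_i,x_{i+1}])$. So the segments $[y_i^n,y_{i+1}^n]$ are legal and have length at most $2\beta$. They form a path from one end of $L_n$ to the other, so every illegal vertex of $L_n$ is one of the $y_i^n$. Since $r_n\geq r$, the assignment $i\mapsto y_i^n$ must be a bijection onto the illegal vertices. No illegal vertex lies strictly between $y_i^n$ and $y_{i+1}^n$, so this bijection is monotone. Consequently
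\begin{equation}\label{eq:median}
y_i^n\ \text{ is the median of }\ f^n(x_{i-1}),\ f^n(x_i),\ f^n(x_{i+1}).
\end{equation}

By the definition of $M$, there are $0\leq i<j\leq M$ and $h\in G$ sending $(x_{i-1},x_i,x_{i+1})$ to $(x_{j-1},x_j,x_{j+1})$. This element moves an edge of $L_0$ along $L_0$ preserving orientation, so it is loxodromic. By \eqref{eq:median} we have $\phi^n(h)y_i^n=y_j^n$ for every $n$. Therefore $\|\phi^n(h)\|\leq d(y_i^n,y_j^n)\leq2\beta M$.
\end{proof}

Call $(\|\phi^n(g)\|)_{n\geq0}$ the \emph{length sequence} of $g$.

\begin{lem}\label{lem:finite}
One can compute a finite set $\mathcal G\subset G$ such that every $g$ with $\|g\|\leq\kappa$ has the same length sequence as some element of $\mathcal G$.
\end{lem}

\begin{proof}
Apply \eqref{eq:length} to $\phi^n(g)$ at the point $f^n(x)$. This shows that the length sequence of $g$ is determined by the triple $(x,gx,g^2x)$, for any vertex $x$.

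After conjugating $g$, we may assume that $y=gx$ is within $\kappa$ of $x$, where $x$ belongs to a fixed set of orbit representatives. There are finitely many such pairs $(x,y)$. For each of them find $g_0$ with $g_0x=y$, a generator $a$ of $G_x$, and $s\geq1$ with $a^sy=y$. Then $g=g_0a^k$ for some $k$, and $g^2x=g_0a^ky$ depends only on $k$ modulo $s$. Let $\mathcal G$ consist of all these elements $g_0a^k$ with $0\leq k<s$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

Both algorithms begin by applying Lemma \ref{lem:expanding}. Call the outcome \emph{degenerate} if the subforest $Y$ of short edges has an unbounded component. In that case some loxodromic element has its axis in $Y$. Any such element $g$ satisfies $\|\phi^n(g)\|\leq\|g\|$ for all $n$, so it is pseudo-periodic.

\begin{proof}[Proof of Theorem \ref{theo:main}]
The degenerate outcome does not occur when $\Phi$ is pseudo-atoroidal. If it occurs under the weaker hypothesis, then $Y$ is the whole tree, since otherwise $g$ would be simple. Every loxodromic element is then pseudo-periodic, so none is simple. There is thus no special factor, and $\Phi$ is fully irreducible.

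Otherwise $f$ is expanding, and it remains to test the two conditions of Theorem \ref{theo:criterion}. For primitivity, compute powers of $A(f)$ until the pattern of zero entries repeats. For cuts, note that a turn crossed by $f^{n+1}(e)$ is either crossed by the image of an edge, or is the image under $Df$ of a turn crossed by $f^n(e)$. So the taken turns are obtained from those crossed by the paths $f(e)$ by closing under $Df$. This takes place in the finite set of orbits of turns, hence it terminates. Finally, for one vertex $v$ in each orbit, compute the components of $\Wh(v)$ and their stabilizers, and check whether one of them is a cut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:atoroidal}]
If the outcome is degenerate, $\Phi$ is not pseudo-atoroidal. Otherwise replace $\phi$ and $f$ by a power, reparametrized linearly on edges, so that $|f(e)|\geq2$ for all $e$. Compute $\kappa$ and $\mathcal G$, and let $P$ be the cardinality of $\mathcal G$. We claim that $\Phi$ has a pseudo-periodic element if and only if some $g\in\mathcal G$ satisfies
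\[
0<\|\phi^n(g)\|\leq\kappa\qquad\text{for } 0\leq n\leq P.
\]
This condition can be checked using \eqref{eq:length}. It is necessary by Proposition \ref{prop:bound} and Lemma \ref{lem:finite}. If it holds, then by Lemma \ref{lem:finite} two of the elements $g,\phi(g),\dots,\phi^P(g)$ have the same length sequence. So the length sequence of $g$ is eventually periodic, and $g$ is pseudo-periodic.
\end{proof}

\end{document}
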